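# HOW A WEAKLY INCOMPRESSIBLE SURFACE MEETS THE MERIDIAN DISKS OF A HANDLEBODY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In [JS], Jones and Scharlemann prove that, unknotted tori aside, a bicompressible, weakly incompressible surface in a handlebody is an incompressible surface tubed along arcs in a given system of meridian disks. We give a short proof that finds the tubes one at a time and uses no edge slides. We also prove their unknottedness theorem directly, without assuming strong irreducibility.

## 1. INTRODUCTION AND PRELIMINARIES

Strongly irreducible Heegaard splittings, introduced by Casson and Gordon [CG], tend to meet simple submanifolds in simple ways. Scharlemann [Sc1] made this precise for balls and solid tori, and Jones and Scharlemann [JS] went on to handlebodies of any genus. Their main theorem [JS, Theorem 2.1] describes a bicompressible, weakly incompressible surface $Q$ in a handlebody in terms of a prescribed complete set $\Delta$ of meridian disks. Our aim is a simpler proof of that theorem, restated below as Theorem 2.1.

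The proof in [JS] compresses $Q$ completely to one side, regards the tubes as a graph, and slides the edges of the graph into $\Delta$. This takes an edge-sliding lemma, a version of Frohman's lemma on cycles in a ball, and a delicate study of how a disk on the other side runs over the graph. We instead compress a tube only when it already lies along $\Delta$. The surface is pushed across outermost subdisks of a compressing disk. The first push that would put a compressing curve in the complement of $\Delta$ reveals a compressing disk meeting $\Delta$ in a single arc, and the dual tube has its core in $\Delta$. Since these pushes are all made on one side, they do not disturb the arcs found earlier.

The tools are familiar, and the lemmas are proved in full. The pushes are the "isotopies of type A" in Jaco's proof of Haken's lemma [Ja]. Watching for the moment when compressions change sides is an idea from the sweepouts of [RS1] and from almost normal surface theory [St]. The closest such argument is [BSS, Lemma 3.3]. The way the tubes are extracted in Section 2 appears to be new.

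Besides general position and elementary facts about incompressible surfaces, we use one outside result. This is Waldhausen's theorem [Wa] that every Heegaard splitting of $S^3$ is isotopic to the standard one of its genus. It serves only to identify the closed components of $Q$.

Manifolds are compact and orientable, surfaces may be disconnected, and $\eta$ denotes a regular neighborhood. A simple closed curve in a surface is *essential* if it bounds no disk there, so a boundary-parallel curve may be essential. A surface is *incompressible* if it has no compressing disk; this includes disks and spheres. A *complete set of meridian disks* for a handlebody is a set of disjoint properly embedded disks that cuts it into balls.

**Definition 1.1.** *A properly embedded surface $S\subset M$ is a* splitting surface *if $M=X\cup_S Y$, with $X$ on one side of $S$ and $Y$ on the other at every point of $S$. A compressing disk for $S$ in $X$ is a* meridian disk *in $X$, and its boundary is an* $X$-curve. *The same terms apply to $Y$, and a curve of either kind is a* meridian curve. *The surface is* bicompressible *if both kinds exist. It is* weakly incompressible *if no $X$-curve is disjoint from a $Y$-curve.*

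**Lemma 1.2.** *Let $S$ be a splitting surface, and let $C$ be a union of disjoint properly embedded disks and spheres transverse to $S$.*

(a) *If some circle of $S\cap C$ is essential in $S$, then some circle of $S\cap C$ is a meridian curve.*

(b) *If $C$ is a disk, $\partial C$ misses $S$, and all circles of $S\cap C$ are inessential in $S$, then $\partial C$ bounds a disk disjoint from $S$.*

**Proof:** In case (a), let $C'\subset C$ be a disk bounded by a circle that is innermost in $C$ among those essential in $S$. In case (b), let $C'=C$. The interior of $C'$ meets $S$ only in inessential circles. Take one that is innermost in $S$, and replace the disk it bounds in $C'$ by a push-off of the disk it bounds in $S$. Repeating this gives a disk with boundary $\partial C'$ whose interior misses $S$. □

The next lemma is the usual sweepout argument; compare [RS1], [BSS, §3] and [BDS, §4].

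**Lemma 1.3.** *Let $Q\subset M$ be a bicompressible, weakly incompressible splitting surface. Let $C$ be a union of disjoint properly embedded disks, with $\partial C$ transverse to $\partial Q$. After an isotopy fixed on $\partial M$, the surface $Q$ is transverse to $C$ and every circle of $Q\cap C$ is inessential in $Q$.*

**Proof:** Any meridian disk can be shrunk off $C$ by an ambient isotopy fixed near $\partial M$. So there is an isotopy $Q_t$ from a position in which an $X$-curve $x$ misses $C$ to one in which a $Y$-curve $y$ misses $C$. Generically $Q_t$ is transverse to $C$ except at finitely many times, at each of which there is one center or saddle tangency. At such a time, the two sides of a thin collar of $C$ meet $Q_t$ in copies of the intersections just before and just after. Hence, viewed in $Q$, the earlier circles can be isotoped off the later ones.

Suppose every transverse $Q_t$ meets $C$ in an essential circle. By Lemma 1.2(a) we can choose a meridian curve $c_i$ of intersection in each interval between tangencies. Consecutive terms of $x,c_1,\dots,c_k,y$ are disjoint up to isotopy. Somewhere in this sequence an $X$-curve is followed by a $Y$-curve, contrary to weak incompressibility. □

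The following consequence goes back to [CG].

**Lemma 1.4.** *Let $Q$ be as in Lemma 1.3, and let $S$ be obtained by compressing $Q$ along a non-empty family $\mathcal D$ of disjoint meridian disks in $X$. Then $S$ does not compress to the side containing $Y$.*

**Proof:** Let $V$ be a regular neighborhood of $Q\cup\mathcal D$ in $X$, and identify $S$ with its frontier in $X$. Since $V$ is $S\times I$ with 1-handles attached, $S$ is $\pi_1$-injective in $V$. In $N=V\cup Y$ the surface $Q$ is still bicompressible and weakly incompressible. If $C\subset N$ were a compressing disk for $S$, then Lemmas 1.3 and 1.2(b), applied in $N$, would give a disk in $V$ bounded by $\partial C$. This is impossible. □

Closed components are handled by the idea of [JS, Lemma 1.3].

**Lemma 1.5.** *Each closed component $Q_0$ of a bicompressible, weakly incompressible splitting surface $Q$ in a handlebody $H$ is a sphere or an unknotted torus in a ball.*

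**Proof:** Compress $Q$ into $X$ as far as possible. The result is incompressible by Lemma 1.4, so its closed components, lying in a handlebody, are spheres. The same holds for $Y$. Thus $Q_0$ splits a connected submanifold $W\subset H$, bounded by spheres, into two punctured handlebodies, one in $X$ and one in $Y$. Since $H$ is irreducible and not closed, $W$ is a ball with smaller balls removed. Capping off $\partial W$ makes $Q_0$ a Heegaard surface of $S^3$, which is standard by [Wa]. If its genus were at least two, it would have disjoint meridian disks on opposite sides. Moved off the caps, these would contradict weak incompressibility. □

Now fix a handlebody $H$ and a complete set $\Delta$ of meridian disks.

**Definition 1.6.** *A splitting surface $S\subset H$ is in* arc position *if it has no closed component, is transverse to $\Delta$, and meets $\Delta$ only in arcs. Let $n_X(S)$ be the least value of $|D\cap\Delta|$ over meridian disks $D\subset X$ transverse to $\Delta$, or $\infty$ if there are none. Define $n_Y(S)$ similarly.*

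**Lemma 1.7.** *If $S$ is in arc position and $D$ realizes $n_X(S)$, then each component of $D\cap\Delta$ is an arc joining two different arcs of $S\cap\Delta$.*

**Proof:** A circle of $D\cap\Delta$, or an arc with both ends on the same arc of $S\cap\Delta$, cuts off a disk from $\Delta\cap X$ that misses $\partial\Delta$. Choose such a disk with interior disjoint from $D$, and surger $D$ along it. For a circle this gives a disk with the same boundary. For an arc it gives two disks, and at least one has essential boundary because $\partial D$ is a band sum of their boundaries. Either way some meridian disk meets $\Delta$ in fewer components than $D$ does. □

Suppose $0<n_X(S)<\infty$. With $D$ as in Lemma 1.7, let $\beta$ be an arc of $D\cap\Delta$ outermost in $D$. It cuts off a disk $D'$; put $\alpha=D'\cap S$. The *band move* along $D'$ pushes a neighborhood of $\alpha$ in $S$ across $D'$ and just past $\Delta$. It is an ambient isotopy supported near $D'$. Call the resulting surface $S^+$.

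The move replaces two different arcs of $S\cap\Delta$ by their band sum along $\beta$, which is again two arcs. It also removes $\beta$ from $D\cap\Delta$. Hence

$$S^+\text{ is in arc position, and } n_X(S^+)<n_X(S).$$

Band moves on the $Y$ side are defined in the same way.

The next lemma rests on the fact that a boundary-parallel curve can be made disjoint from any other curve. This fact is used similarly in [BSS, Remarks 3.4] and [BDS, §3].

**Lemma 1.8.** *Let $S$ be in arc position. Let $K$ be either $\Delta$ or $\Delta\cup D'$, with $D'$ as above, and let $B$ be the closure of $H-\eta(K)$.*

(a) *If some component of $S\cap B$ is not a disk, then $S\cap B$ contains a meridian curve of $S$ that is boundary-parallel in $S\cap B$.*

(b) *If $S$ is weakly incompressible, then $S-\Delta$ does not contain both an $X$-curve and a $Y$-curve.*

**Proof:** Since $K$ collapses to $\Delta$, the manifold $B$ is a union of balls. Every component of the graph $S\cap K$ meets $\partial S$. So a disk in $S$ bounded by a curve in the interior of $S\cap B$ lies in $S\cap B$. A non-disk component of $S\cap B$ has boundary, and it follows that its boundary-parallel curves are essential in $S$. Now apply Lemma 1.2(a) to the spheres $\partial B$, pushed slightly into $B$. This proves (a).

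For (b), take $K=\Delta$, with $\eta(\Delta)$ thin enough to miss a given $X$-curve and a given $Y$-curve. The components of $S\cap B$ containing them are not disks. So (a) provides a meridian curve that can be made disjoint from both. Whichever kind it is, weak incompressibility fails. □

## 2. TUBING ALONG ARCS IN THE MERIDIAN DISKS

**Theorem 2.1** (Jones–Scharlemann). *Let $H=X\cup_Q Y$ be a handlebody with a complete set $\Delta$ of meridian disks. Assume that the splitting surface $Q$ is bicompressible and weakly incompressible, and that none of its components is an unknotted torus in a ball. Then, up to proper isotopy, $Q$ is obtained from a properly embedded incompressible surface $F$ by tubing along disjoint arcs $\Lambda$, where*

- *$F$ meets $\Delta$ only in arcs;*
- *$\Lambda\subset\Delta$ and $\Lambda\cap F=\partial\Lambda$;*
- *the insides of the tubes lie in whichever of $X$ and $Y$ is chosen beforehand.*

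**Proof:** By symmetry, let the chosen side be $X$. By Lemma 1.5 the closed components of $Q$ are spheres, and they lie in balls disjoint from the other components. These balls can be shrunk, carried along by every isotopy, and finally placed off $\Delta$ and the tubes. They affect neither hypothesis nor conclusion, so assume that $Q$ has no closed components. Make $\partial Q$ transverse to $\partial\Delta$. All further isotopies will be fixed on $\partial H$.

Call a pair $(S,\Lambda)$ a *presentation* of $Q$ if the following hold.

1. $S$ is a splitting surface in arc position, with sides $X_S$ and $Y_S$, and $\Lambda$ is a set of disjoint arcs in $\Delta\cap Y_S$ with $\Lambda\cap S=\partial\Lambda$.
2. Tubing $S$ along $\Lambda$ gives a surface isotopic to $Q$, with $X_S\cup\eta(\Lambda)$ corresponding to $X$.
3. $S-\Delta$ contains no $X$-curve of $S$.

Here $X$-curves and $Y$-curves of $S$ refer to $X_S$ and $Y_S$. Since $S$ has no sphere components, the meridians of the tubes are essential in the tubed surface. So Lemma 1.4 gives:

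$$\text{if }\Lambda\neq\emptyset,\text{ then } S \text{ has no } Y\text{-curve.}\tag{$*$}$$

In particular $S$ is weakly incompressible, whether or not $\Lambda$ is empty.

**Step 1:** *A presentation exists.*

By Lemma 1.3 we may assume that all circles of $Q\cap\Delta$ are inessential in $Q$. Since $H$ is irreducible, an isotopy removes them, and $Q$ is then in arc position. Perform band moves on the $Y$ side until $n_Y(Q)=0$. Now $Q-\Delta$ contains a $Y$-curve, so by Lemma 1.8(b) it contains no $X$-curve. Thus $(Q,\emptyset)$ is a presentation.

In any presentation, $\chi(Q)+2|\Lambda|=\chi(S)\le|\partial Q|$, because every component of $S$ has boundary. So we can choose $(S,\Lambda)$ with $|\Lambda|$ as large as possible and, subject to that, with $n_X(S)$ as small as possible.

We will show that $S$ has no $X$-curve. This suffices: since $Q$ does have an $X$-curve, $\Lambda$ is then non-empty, so $F=S$ is incompressible by $(*)$.

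Suppose instead that $n_X(S)<\infty$. By (3), $n_X(S)>0$. Choose a disk $D$ realizing $n_X(S)$, with $\partial D$ disjoint from $\partial\Lambda$. Let $D'$, $\alpha$, $\beta$ and $S^+$ be as in the band move. Write $\eta(\Delta)=\Delta\times[-1,1]$, with $D'$ leaving $\Delta$ on the positive side, and put $\beta^-=\beta\times\{-1\}$. Let $B$ be the closure of $H-\eta(\Delta\cup D')$. The move can be supported outside $B$, so we may set
$$R=S\cap B=S^+\cap B.$$

**Step 2:** *$R$ is a union of disks, and both ends of $\beta^-$ lie on the same one.*

The disk $D'$ lies in $X_S$ and misses $\partial\Lambda$, so the band move can be supported away from $\Lambda$. Therefore $(S^+,\Lambda)$ satisfies (1) and (2). Since $n_X(S^+)<n_X(S)$, it must fail (3). So $S^+-\Delta$ contains an $X$-curve, and hence, by Lemma 1.8(b), no $Y$-curve.

Now $R$ contains no $X$-curve because it lies in $S-\Delta$, and no $Y$-curve because it lies in $S^+-\Delta$. By Lemma 1.8(a), $R$ is a union of disks.

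The surface $S^+$ cut along $\Delta$ is $R$ with one band attached at the ends of $\beta^-$. It contains an essential curve, so it is not a union of disks. Thus both ends of $\beta^-$ lie on a single disk $P$ of $R$.

**Step 3:** *There is a presentation with one more arc.*

Join the ends of $\beta^-$ by a properly embedded arc $\alpha'\subset P$. The disks $R$ cut the balls $B$ into balls, and the circle $\alpha'\cup\beta^-$ lies on the boundary of one of these that is contained in $X_S$. So it bounds a properly embedded disk $D''$ in that ball. Then
$$D_1=D'\cup(\beta\times[-1,0])\cup D''$$
is an embedded disk in $X_S$ that meets $S$ exactly in its boundary. It meets $\Delta$ exactly in $\beta$, and it misses $\Lambda$.

Choose a product neighborhood $D_1\times I$ in $X_S$ that misses $\Lambda$ and meets $\Delta$ in $\beta\times I$. Use it to compress $S$ to a surface $S'$. For $p$ an interior point of $\beta$, the dual arc $\lambda=\{p\}\times I$ lies in $\Delta$. Tubing $S'$ along $\lambda$ restores $S$, so $(S',\Lambda\cup\lambda)$ satisfies (2).

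The intersection $S'\cap\Delta$ comes from $S\cap\Delta$ by the band sum along $\beta$, so it consists of arcs. The surface $S'$ cut along $\Delta$ is obtained by cutting $S$ along $\Delta$, $\alpha$ and $\alpha'$, and then attaching four half-disks, each along one boundary arc. It is therefore homeomorphic to $R$ cut along $\alpha'$, which is a union of disks. Hence $S'$ has no closed component, and $S'-\Delta$ contains no essential curve. So (1) and (3) hold as well.

This contradicts the maximality of $|\Lambda|$ and completes the proof. □

**Remark:** If $\partial Q$ is transverse to $\partial\Delta$, the proof shows that the isotopy in Theorem 2.1 can be fixed on $\partial H$.

## 3. UNKNOTTED INTERSECTIONS WITH HEEGAARD SURFACES

Let $X\cup_Q Y$ be a Heegaard splitting of $M$. Let $H$ be a handlebody in the interior of $M$, with $\partial H$ transverse to $Q$ and $Q\not\subset H$. Suppose the splitting is strongly irreducible and the curves $Q\cap\partial H$ are essential in $Q$. Then every curve essential in $Q\cap H$ is essential in $Q$, so $Q\cap H$ is weakly incompressible. Thus Theorem 2.1 describes $Q\cap H$ whenever it compresses to both sides in $H$.

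For compressions to one side only, [JS, Proposition 3.2] gives a further description of the tubes, which we do not reprove. It is used there to deduce the unknottedness theorem [JS, Theorem 4.3]. That theorem has a direct proof under weaker hypotheses.

**Definition 3.1** ([RS2], [JS]). *A* spine *of a surface $P$ is a properly embedded 1-complex $\Sigma\subset P$ for which $P-(\Sigma\cup\partial P)$ consists of open disks. A properly embedded surface $P\subset H$ is* unknotted *if it has a spine whose exterior in $H$ is a handlebody.*

With this definition the case $Q\subset H$ must be set aside, since the exterior of a spine of a closed surface has disconnected boundary.

**Theorem 3.2.** *Let $X\cup_Q Y$ be any Heegaard splitting of $M$. Let $H$ be a handlebody in the interior of $M$, with $\partial H$ transverse to $Q$ and $Q\not\subset H$. If $\partial H\cap X$ is incompressible in $X$ and $\partial H\cap Y$ is incompressible in $Y$, then $Q\cap H$ is unknotted in $H$.*

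**Proof:** We may assume that $Q$ meets $H$, and so meets $\partial H$. Then every component of $Q\cap H$ and of $T=\partial H\cap X$ has boundary. Choose a spine $\Sigma$ consisting of arcs that cut $Q\cap H$ into disks. These disks cut the exterior of $\Sigma$ into copies of $X\cap H$ and $Y\cap H$. By symmetry, it is enough to show that each component $Z$ of $X\cap H$ is a handlebody.

A sphere in the interior of $Z$ bounds a ball in $X$. This ball misses $T$, because every component of $T$ reaches $Q$. So $Z$ is irreducible.

If $Z$ is not a handlebody, then compressing $\partial Z$ maximally into $Z$ produces a closed incompressible surface $G\subset Z$ of positive genus. Since $T$ is incompressible in $X$, so is $G$. In a compression body such a surface is parallel to a component of $\partial_-X$ (see [Sc2, §2]). The product region between them misses $Q$, so it misses $T$, and hence it lies in $Z$. But this region contains a component of $\partial M$, whereas $Z$ lies in the interior of $M$. □

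## REFERENCES

[BDS] D. Bachman, R. Derby-Talbot and E. Sedgwick, *Almost normal surfaces with boundary*, arXiv:1203.4632.

[BSS] D. Bachman, S. Schleimer and E. Sedgwick, *Sweepouts of amalgamated 3-manifolds*, Algebr. Geom. Topol. 6 (2006), 171–194.

[CG] A. Casson and C. McA. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987), 275–283.

[Ja] W. Jaco, *Lectures on three-manifold topology*, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

[JS] M. Jones and M. Scharlemann, *How a strongly irreducible Heegaard splitting intersects a handlebody*, Topology Appl. 110 (2001), 289–301; arXiv:math/9902010.

[RS1] H. Rubinstein and M. Scharlemann, *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology 35 (1996), 1005–1026.

[RS2] H. Rubinstein and M. Scharlemann, *Comparing Heegaard splittings – the bounded case*, Trans. Amer. Math. Soc. 350 (1998), 689–715.

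[Sc1] M. Scharlemann, *Local detection of strongly irreducible Heegaard splittings*, Topology Appl. 90 (1998), 135–147.

[Sc2] M. Scharlemann, *Proximity in the curve complex: boundary reduction and bicompressible surfaces*, Pacific J. Math. 228 (2006), 325–348.

[St] M. Stocking, *Almost normal surfaces in 3-manifolds*, Trans. Amer. Math. Soc. 352 (2000), 171–207.

[Wa] F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968), 195–203.
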